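\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theoremN}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Birr}{\substack{\Gamma_0\\(3,-2)}}
\newcommand{\Bred}{\substack{\Gamma_0\\(3,0)}+\substack{\Gamma_1\\(1,-2)}}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\title[Involutions with Enriques quotient]{Involutions with Enriques quotient on surfaces of general type with $p_g=q=0$, $K^2=7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the minimal surfaces of general type with $p_g=q=0$ and $K^2=7$ that have an involution whose quotient is birational to an Enriques surface. They form exactly sixteen irreducible families, each of which is a connected component of the moduli space. In eleven of the families the automorphism group is cyclic.
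\end{abstract}

\maketitle

\section{Introduction}

Few minimal surfaces of general type with $p_g=0$ and $K^2=7$ are known. The first ones were found by Inoue \cite{In}, and they form a connected component of dimension $4$ of the moduli space \cite{BC}. Chen \cite{C1,C2} found a component of dimension $3$. Chen and Shin \cite{CS1} constructed a family of dimension $2$, which contains an example of Rito \cite{R2}. All of these surfaces are bidouble covers.

Lee and Shin \cite{LS} studied a single involution $\sigma$ on a surface $S$ with these invariants. Their main theorem concerns the case where $S/\sigma$ is birational to an Enriques surface. It says that $\sigma$ has nine isolated fixed points, that its fixed curve has genus $3$ or is the union of curves of genera $3$ and $1$, and that $S$ has $2$-torsion. Inoue surfaces have such an involution (see \cite{R1} and \cite[Section 5]{LS}). The other cases in the list of Lee and Shin have been refined in \cite{CSZ,CS2,CCSZ}. For the Enriques case, the list in \cite{CSZ} still records just the two numerical possibilities.

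In this paper we determine all the surfaces in the Enriques case, with explicit equations for their branch curves.

\begin{theoremN}
Let $S$ be a minimal surface of general type with $p_g(S)=q(S)=0$ and $K_S^2=7$, and let $\sigma$ be an involution such that $S/\sigma$ is birational to an Enriques surface. Then $(S,\sigma)$ belongs to exactly one of the sixteen families in the table below, and $\pi_1(S)$ is infinite. Every family is non-empty and irreducible, and the families give sixteen distinct connected components of the moduli space of surfaces of general type.
\end{theoremN}

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|l|l|}
\hline
Family & Dimension & $B_0$ & $\Aut(S)$\\
\hline
$\I_a$ (Inoue surfaces) & 4 & $\Bred$ & contains $\ZZ_2^2$\\
$\I_b$ & 2 & $\Birr$ & contains $\ZZ_2^2$\\
$\I_c^\pm,\ \I_d^\pm,\ \I_e^\pm$ & 1 & $\Birr$ & $\ZZ_2$\\
\hline
$\II_a$ (Chen's surfaces) & 3 & $\Birr$ & contains $\ZZ_2^2$\\
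$\II_b^\pm$ & 2 & $\Birr$ & contains $\ZZ_2^2$\\
$\II_c$ & 1 & $\Bred$ & $\ZZ_4$\\
$\II_d$ & 2 & $\Birr$ & $\ZZ_2$\\
$\II_e,\ \II_f^\pm$ & 1 & $\Birr$ & $\ZZ_2$\\
\hline
\end{tabular}
\end{center}

\medskip

Here $B_0$ is the image of the fixed curve in the minimal resolution of $S/\sigma$. A component is marked with its genus and its self-intersection number.

The surfaces of \cite{CS1} lie among $\I_b$ and $\II_b^\pm$. The eleven families with cyclic automorphism group contain no bidouble covers, and to our knowledge they are new. (The list of examples in \cite{CSZ} also mentions surfaces of Calabri and Stagnaro, which we have not compared with ours.) The family $\II_c$ shows that a reducible fixed curve does not force $S$ to be an Inoue surface.

In Section 3 we reduce the problem to finding the curves with a $[3,3]$-point in one linear system on an Enriques surface with eight nodes. As in \cite{LS}, this rests on the description of these surfaces by Mendes Lopes and Pardini \cite{MP}, which gives two types. Section 4 treats type I by means of the cubic resolvent, in the spirit of Recillas' construction \cite{Re}. Section 5 treats type II by a local computation. In Section 6 we exhibit members of all the families and compute automorphisms. Section 7 deals with the moduli space.

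\section{Notation and Conventions}

We work over $\mathbb{C}$. We write $\equiv$ for linear equivalence and $\sim$ for numerical equivalence. A \emph{pair} $(S,\sigma)$ is always as in the Theorem. Following \cite{LS}, we use:

\smallskip
\noindent
$W$: the minimal resolution of $S/\sigma$;\\
$N_i$: the $(-2)$-curves of $W$ coming from the isolated fixed points;\\
$B_0$: the image in $W$ of the fixed curve;\\
$L$: the class with $2L\equiv B_0+\sum N_i$ that defines the double cover.
\smallskip

A curve has a \emph{$[3,3]$-point} at $p$ if it has multiplicity $3$ at $p$ and at a point infinitely near to $p$. If $F=\sum F_i$ is the Taylor expansion of a local equation, this means that
\begin{equation}\label{33}
F_0=F_1=F_2=0,\qquad F_3\in\mathbb{C}^*Z^3,\qquad Z^2\mid F_4,\qquad Z\mid F_5
\end{equation}
for a linear form $Z\neq0$. Equivalently, $F$ has multiplicity $3$, and it has order $6$ when $Z$ has weight $2$ and the other coordinate has weight $1$. We call $Z=0$ the \emph{direction}. A smooth curve through $p$ meets $F=0$ there with multiplicity $3$ if it is transversal to the direction, and with multiplicity at least $6$ otherwise.

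\section{Quotient surfaces and branch divisors}

We start with the results that we quote.

\begin{thm}[Theorems 3.5, 4.1 and Lemma 4.2 in \cite{LS}]\label{LS}
There are nine curves $N_i$, and $B_0=\Birr$ or $\Bred$. There is a $(-1)$-curve $E\subset W$ with $EN_1=1$ and $EN_i=0$ for $i>1$. Contracting $E$ and then $N_1$ gives a morphism $\varphi\colon W\to W'$ onto an Enriques surface.
\end{thm}

Let $\Sigma'$ be obtained from $W'$ by contracting $N_2,\dots,N_9$. To describe it, we embed two elliptic curves $D_1,D_2$ in $\PP^3$ as intersections of two diagonal quadrics, with coordinates $x_1,\dots,x_4$ and $y_1,\dots,y_4$. Changing the sign of one coordinate is an involution with four fixed points. Changing two signs is a translation of order $2$. In these coordinates Examples 1 and 2 of \cite{MP} read as follows.

\begin{thm}[Theorem 4.1, Lemma 4.2 and Proposition 3.2 in \cite{MP}]\label{MP}
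An Enriques surface $\Sigma'$ with eight nodes is a quotient $(D_1\times D_2)/G$, where $G$ is generated by the simultaneous sign changes of the following sets of coordinates:

type {\rm I}: $\{x_1,y_1\}$, $\{x_2,y_1,y_2\}$;

type {\rm II}: $\{x_1,y_1\}$, $\{x_2,y_2\}$, $\{x_3,y_2,y_3\}$.

\noindent
The nodes form an even set. Let $A_i$ be the class of a half-fibre of $\Sigma'\to D_i/G$. Then $A_1,A_2$ generate the Cartier divisors modulo numerical equivalence. One has $A_1A_2=1$ for type {\rm I} and $A_1A_2=2$ for type {\rm II}.
\end{thm}

The nodes are given by $x_1=y_1=0$ and, for type II, also by $x_2=y_2=0$.

\begin{thm}[\cite{C3}, Theorems 1.1, 1.2 in \cite{C2}, and \cite{BC}]\label{Chen}
Let $S$ be a minimal surface of general type with $p_g=0$ and $K^2=7$. Every involution of $S$ is central in $\Aut(S)$. If $\ZZ_2^2$ acts faithfully on $S$, then the canonical degrees of the three fixed curves are $(7,5,5)$, $(5,5,3)$ or $(5,3,1)$. The surfaces of the first case are the Inoue surfaces, and those of the second case are Chen's surfaces. They form irreducible connected components of the moduli space, of dimensions $4$ and $3$.
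\end{thm}

A \emph{triple} $(\Sigma',B,\Delta)$ consists of the following data.
\begin{itemize}
\item $\Sigma'$ is as in Theorem \ref{MP}.
\item $B$ is a reduced curve that misses the nodes and has a $[3,3]$-point $p$. It lies in $|2A_1+4A_2|$ for type I, and in $|2A_1+2A_2|$ for type II.
\item $\Delta$ is one of two curves, and $p\notin\Delta$. For type I, $\Delta$ is the sum of $\{y_1=0\}$ and one of the two half-fibres that form $\{x_2=0\}$. For type II, $\Delta$ is $\{x_1y_2=0\}$ or $\{x_2y_1=0\}$.
\end{itemize}
We also write $p$ for a chosen preimage of $p$ in $D_1\times D_2$.

\begin{prop}\label{triples}
Isomorphism classes of pairs $(S,\sigma)$ correspond bijectively to isomorphism classes of triples, and $\Aut(S)/\langle\sigma\rangle$ is the automorphism group of the triple. The point $p$ is the only singular point of $B$. If $B$ is reducible, then it contains a smooth fibre or half-fibre $C$ through $p$ with $BC=4$.
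\end{prop}

\begin{proof}
Start with a pair, and put $B=\varphi(B_0)$ and $N=N_2+\dots+N_9$. From $K_W\sim N_1+2E$ and $K_WB_0=6$ we get $B_0E=3$. So $B$ has a $[3,3]$-point at $p=\varphi(E)$, and $B^2=16$. In the reducible case $\Gamma_1E=1$, so $C=\varphi(\Gamma_1)$ satisfies $C^2=0$ and $BC=4$.

We have $K_W+L\equiv\varphi^*(K_{W'}+L')-E$, where $2L'\equiv B+N$. Since $N$ is divisible by $2$, so is $B$. By Theorem \ref{MP}, $B$ lies in the stated linear system, after exchanging $D_1$ and $D_2$ if necessary. As $L'\sim\frac12B+\frac12N$ and $L'^2=0$, Kawamata--Viehweg vanishing gives $h^0(K_{W'}+L')=1$.

For both choices of $\Delta$, the strict transform $\tilde\Delta\subset W'$ satisfies $2\tilde\Delta+N\equiv B$. The two choices are not linearly equivalent. Hence $|K_{W'}+L'|=\{\tilde\Delta+N\}$ for exactly one of them. The condition $p_g(S)=h^0(K_W+L)=0$ means $p\notin\Delta$.

Conversely, start with a triple and define $W$, $B_0$, $L$ by the same formulas. Then $p_a(B_0)=3$. An abelian surface contains no rational curves, and its curves of geometric genus $1$ are smooth and never tangent to each other. So every component of $B_0$ has geometric genus at least $1$, and some component through $p$ has geometric genus at least $2$. It follows that $B_0$ is smooth except for at most one node or ordinary cusp.

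The divisor $2K_W+B_0$ is nef, because $3(2K_W+B_0)\equiv2\varphi^*B+B_0$ and both $K_W$ and $K_W+B_0$ are non-negative on the components of $B_0$. Its square is $14$, and $L(K_W+L)=-2$. Resolve the double cover and contract the nine $(-1)$-curves over the $N_i$. This gives a minimal surface $S$ with $K_S^2=7$, $\chi(\mathcal O_S)=1$ and $p_g=0$. Now $\rho(S)=3=\rho(W)-9$, so there is no room for a further exceptional curve. Hence $B_0$ is smooth. The statement on automorphisms holds because $\sigma$ is central.
\end{proof}

The next argument follows the method used by Bauer and Catanese for Keum--Naie surfaces \cite{BC2}.

\begin{prop}\label{deform}
The group $\pi_1(S)$ is infinite. Let $\{S_t\}$ be a smooth family of minimal surfaces over a disc, with $S$ as one fibre. Then the triple of $(S,\sigma)$ extends to a family of triples defining the surfaces $S_t$.
\end{prop}

\begin{proof}
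Let $\tilde S$ be the normalization of $S\times_{\Sigma'}(D_1\times D_2)$. It is connected, and $\tilde S\to S$ is an \'etale $G$-cover by purity. As $q(\tilde S)\geq2$, the group $\pi_1(S)$ is infinite.

Let $\omega_i$ be the pull-back of a non-zero holomorphic $1$-form on $D_i$, and let $\chi_i$ be its character. If a holomorphic $1$-form $\omega$ on $\tilde S$ has character $\chi_i$, then $\omega\wedge\omega_i$ is invariant, so it vanishes because $p_g(S)=0$. The fibres of $\tilde S\to D_i$ are connected, so $\omega$ is a multiple of $\omega_i$. Thus $H^1(D_i,\mathbb{Q})$ is the whole $\chi_i$-eigenspace of $H^1(\tilde S,\mathbb{Q})$.

Consequently it is a Hodge substructure on every $\tilde S_t$. We obtain a family of $G$-equivariant maps $\tilde S_t\to D_{1,t}\times D_{2,t}$, all of degree $2$, and the type of the $G$-action is constant. The induced maps $S_t\to\Sigma'_t$ have degree $2$. They define the involutions and the triples.
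\end{proof}

In Sections 4 and 5 we solve \eqref{33}. Each family will be the set of triples in an irreducible variety of solutions. This is an open subset, and Section 6 shows that it is non-empty.

\section{Classification of $B$ for type I}

The equation of $B$ is a $G$-invariant form of bidegree $(1,2)$, so it is
\[
F=\xi_1x_1+\xi_2x_2+\xi_3x_3+\xi_4x_4,\qquad \xi_1=ky_1y_2,\quad \xi_2=\beta y_2 .
\]
Here $k$ is a constant, and $\beta,\xi_3,\xi_4$ are forms in $y_3,y_4$ of degrees $1,2,2$. We put $v=y_3/y_4$ and allow projective changes of $v$. The curve $D_2$ is given by $y_1^2=c(v)$, $y_2^2=d(v)$, where the quadratic forms $c,d$ have four distinct roots in all.

Let $C$ be the reduced fibre of $v$ through $p$. Suppose $y_1y_2(p)=0$. Then $BC=2$, so $C\subset B$ and $C$ is tangent to the direction. This gives $(B-C)C\ge4$, which is absurd. So $C\cong D_1$ is a smooth fibre, and $BC=4$.

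\case{1) The case $C\subset B$.}
All the $\xi_i$ vanish at $v(p)$. Hence $k=0$ and $F=(v-v(p))F'$, where $F'$ does not involve $x_1$ and cuts the divisor $4p$ on $C$. The hyperflexes of $D_1$ are the points with a vanishing coordinate $x_i$, and the hyperflex plane at such a point involves all three other coordinates. So $x_1(p)=0$.

As $F'$ is even in $x_1$, the only remaining equation in \eqref{33} is $\partial_vF'(p)=0$. This leaves an affine line of curves for given $\Sigma'$ and $p$. The choice of $\Delta$ amounts to the ratio of the values of $x_3/x_4$ at $p$ and on the half-fibre. This is a square root of a cross-ratio of the four singular quadrics through $D_1$. We obtain one irreducible family $\I_a$, of dimension $4$.

\medskip

From now on $C\not\subset B$, so $C$ is transversal to the direction. Let $Q_\lambda=\sum(\lambda-\lambda_i)x_i^2$ be the pencil of quadrics through $D_1$. The plane $F=0$ is tangent to $Q_\lambda$ at the zeros of the resolvent
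\[
\Phi(\lambda,v)=\sum_i\xi_i^2\prod_{j\ne i}(\lambda-\lambda_j),
\]
which has bidegree $(3,4)$. Up to constant factors,
\begin{equation}\label{values}
\Phi(\lambda_1,v)=cd,\quad \Phi(\lambda_2,v)=\beta^2d,\quad \Phi(\lambda_3,v)=\xi_3^2,\quad \Phi(\lambda_4,v)=\xi_4^2 .
\end{equation}
Conversely, by Lagrange interpolation, a form $\Phi$ satisfying \eqref{values} comes from an $F$, which is unique up to the signs of the $x_i$.

\begin{lemma}
Let $cd(v_0)\ne0$. Then $B$ has a $[3,3]$-point $p$ on the fibre $v=v_0$, with direction transversal to it, if and only if $\Phi(\cdot,v_0)\ne0$ and the three Puiseux roots of $\Phi$ have the form
\[
\lambda_0+m(v-v_0)+O((v-v_0)^2)
\]
with the same $m$ and the same $\lambda_0\notin\{\lambda_1,\dots,\lambda_4\}$. In this case no $x_i$ vanishes at $p$.
\end{lemma}

\begin{proof}
Take a hyperflex as the origin of $D_1$. The plane cuts $D_1$ in points $z_1(v),\dots,z_4(v)$ with sum $0$. By Weierstrass preparation, the condition on $B$ says that $z_1,z_2,z_3$ all have the form $z_0+m'(v-v_0)+O((v-v_0)^2)$ and that $z_4(v_0)\neq z_0$. The latter means $4z_0\ne0$.

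The roots of $\Phi$ are $\wp(z_i+z_j)$ for $1\le i<j\le3$. Here $\wp(z)$ is the parameter of the quadric containing the chords with sum $z$. It is an even function of degree $2$ with branch values $\lambda_i$. It is invertible near $2z_0$ exactly when $4z_0\ne0$, and the lemma follows.
\end{proof}

In particular $B$ is irreducible, and both choices of $\Delta$ are allowed. We choose coordinates with $\lambda_0=v_0=\infty$, and we make $\Phi$ monic of degree $4$ in $v$. Let $\omega$ be the value of $\xi_3(p)x_3/(\xi_4(p)x_4)$ on the half-fibre in $\Delta$. From $x_2=Q_{\lambda_1}=0$ and the leading coefficients of the $\Phi(\lambda_i,v)$ we get
\begin{equation}\label{omega}
\omega^2=(\lambda_2-\lambda_4)/(\lambda_2-\lambda_3).
\end{equation}
The two choices of $\Delta$ correspond to the two square roots.

\case{2) The case $m=0$.}
The coefficient of $\lambda^j$ in $\Phi$ has degree at most $4-2j$ in $v$. So the monic square roots of $\Phi(\lambda_3,v)$ and $\Phi(\lambda_4,v)$ differ by a constant, and $\Phi$ is even in $v$ after a translation. This constant is not zero. Otherwise $\Phi(\lambda_1,v)$ and $\Phi(\lambda_2,v)$ would differ by a constant and have a common root, so they would be equal, contrary to \eqref{values}.

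The only multiple root of $\Phi(\lambda_2,v)$ must be $0$. After scaling $v$ and an affine change of $\lambda$, we have $\lambda_2=0$, $d=v^2-1$ and
\[
\Phi=\left(v^2+\lambda-\tfrac12\right)^2-\tfrac14(1-\lambda/\lambda_3)(1-\lambda/\lambda_4).
\]
Then $\lambda_1$ is the second root of $\Phi(\lambda,1)$, and $c=v^2+2\lambda_1$. By \eqref{omega} we obtain one irreducible family $\I_b$, with parameters $(\lambda_3,\omega)$.

\case{3) The case $m\ne0$.}
Scale $v$ so that $z=\lambda-v$ is bounded on the three roots as $v\to\infty$. Then the coefficient of $\lambda^3$ in $\Phi$ has degree $1$ in $v$. So $\Phi$, as a polynomial in $z$ and $v$, has degree $3$ in $z$ and degree $1$ in $v$. Therefore $\Phi=h_\lambda(z)$, where $h_\lambda$ is a monic quartic that depends linearly on $\lambda$ and whose $z^3$-coefficient is $-\lambda+\mathrm{const}$. Conversely, every such pencil satisfies the root condition of the lemma.

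We have $h_{\lambda_3}=q_3^2$ and $h_{\lambda_4}=q_4^2$ with $q_3,q_4$ monic, and $q_3-q_4$ has degree $1$. After translating $z$ and $\lambda$ we get
\[
h_\lambda=(z^2+e)^2-\lambda z(z^2+e)+(a\lambda+b)z^2 .
\]
Here $e\ne0$, because $h_{\lambda_1}$ has simple roots. The quartic $h_{\lambda_2}$ is not a square, so it is a product of two coprime factors of the form $z^2-wz+e$. One of them has a double root, which we scale to $1$. So $e=1$ and
\[
h_{\lambda_2}=(z-1)^2(z^2-tz+1),\qquad\lambda_2=t+2 .
\]
The coordinates $\lambda$ and $v$ are now uniquely determined.

Put $\delta=\lambda_1-\lambda_2\neq0$ and $n=\delta^2+t\delta+1$. The condition that $d$ divides $\Phi(\lambda_1,v)$ says that
\[
h_{\lambda_1}=\bigl(z^2-(t+2\delta)z+n\bigr)\bigl(z^2-(2-\delta)z+1/n\bigr).
\]
This quartic has the required form exactly when its coefficients of $z$ and $z^3$ agree. That is, $(1-n)\bigl(t+2\delta-n(2-\delta)\bigr)=0$, or
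\begin{equation}\label{three}
(\delta+t)\,(\delta-1)\,\bigl(\delta^2-\delta+2+t(\delta-1)\bigr)=0 .
\end{equation}
The pair $(t,\delta)$ determines $a$ and $b$, and $\lambda_3,\lambda_4$ are the roots of $\lambda^2=4(a\lambda+b)$. The three curves in \eqref{three} meet only at $(t,\delta)=(-1,1)$, which is excluded because $h_{\lambda_1}$ is then a square.

Finally, $h_{\lambda_2}(1)=0$ and \eqref{omega} give $\omega=\pm q_4(1)/q_3(1)$. The sign does not change when the indices $3$ and $4$ are exchanged, so it is an invariant of the triple. Thus the three factors of \eqref{three} give six families $\I_c^\pm,\I_d^\pm,\I_e^\pm$ of dimension $1$.

\section{Classification of $B$ for type II}

The equation of $B$ is $F=F_*+\sum_{j=0}^4k_jm_j$. Here $F_*$ is a linear combination of the $x_i^2y_j^2$, and
\begin{gather*}
m_0=x_3x_4y_3y_4,\qquad m_1=x_1x_3y_1y_3,\qquad m_2=x_1x_4y_1y_4,\\
m_3=x_2x_3y_2y_4,\qquad m_4=x_2x_4y_2y_3 .
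\end{gather*}
The covers $D_i\to D_i/G$ are determined by the multiple fibres of the two fibrations of $\Sigma'$. So isomorphisms of $\Sigma'$ lift to $D_1\times D_2$, as they do for type I. Up to rescaling of the coordinates, they are given by the dihedral group of order $8$ generated by
\[
\theta_1\colon x_1\leftrightarrow x_2,\ y_1\leftrightarrow y_2,\ y_3\leftrightarrow y_4,\qquad\qquad\theta_2\colon x_i\leftrightarrow y_i .
\]
We call its elements \emph{relabelings}. Both generators exchange the two choices of $\Delta$. The element $(\theta_1\theta_2)^2$ exchanges $x_3$ with $x_4$ and $y_3$ with $y_4$.

\subsection{\bf The case $x_1(p)=0$}
We use $x=x_1$ as a local coordinate. The curve $x_1=0$ contains nodes and has intersection number $4$ with $B$, so it is transversal to the direction. Also $y_1(p)\ne0$.

Suppose $y_2(p)=0$, and put $y=y_2$. Then $y=0$ is transversal to the direction too, so $F_3=(ax+by)^3$ with $ab\neq0$. After rescaling, $x_3/x_4=1+\alpha x^2+\cdots$ and $y_3/y_4=1+\beta y^2+\cdots$, and
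\[
F_3=k_1x(\alpha x^2+\beta y^2)+k_3y(\alpha x^2-\beta y^2).
\]
This gives $3b^2/a^2=\beta/\alpha=-b^2/(3a^2)$, a contradiction.

So $y_1y_2(p)\neq0$, and $y_3/y_4$ is unramified at $p$. The part $k_1m_1+k_2m_2$ of $F$ that is odd in $x$ has multiplicity at least $3$, which forces $k_1=k_2=0$. Hence $F$ is even in $x$, and $F_3$ is a multiple of $V^3$, where $V$ is a local coordinate on $D_2$.

Suppose $y_3(p)=0$. Then the half-fibre $y_3=0$ is tangent to the direction, so it lies in $B$. The restriction $x_4(k_0x_3y_4+k_4x_2y_2)$ of $F/y_3$ to it vanishes to order at least $4$ in $x$. This gives $k_0=k_4=0$, and $B$ is not reduced. In the same way $y_4(p)\ne0$.

We may now write $x_i^2=1+a_iU$ for $i>1$, with $U=x^2$, and $y_j^2=1+b_jV$. The equations in \eqref{33} say that $F$ has multiplicity at least $3$ in $U,V$. Since $F_*$ is an arbitrary combination of $1,U,V,UV$, they determine $F_*$ and leave
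\begin{align*}
k_0(a_3-a_4)^2+k_3(a_2-a_3)^2+k_4(a_2-a_4)^2&=0,\\
k_0(b_3-b_4)^2+k_3(b_2-b_4)^2+k_4(b_2-b_3)^2&=0 .
\end{align*}
For a triple these two equations are independent, because the irreducible curve $B_0$ has negative square and cannot move. Only $\Delta=\{x_2y_1=0\}$ is allowed. The $a_i$ and the $b_j$ are each defined up to an affine transformation. We obtain one irreducible family $\II_a$, of dimension $3$.

\subsection{\bf The case $x_3(p)=0$}
By the previous case, $y_1y_2(p)\ne0$. If $y_3(p)=0$, then $F_1=0$ gives $k_3=k_4=0$, so $F$ is even in $(x_3,y_3)$ and $F_3=0$. The case $y_4(p)=0$ is a relabeling of this one. So no $y_j$ vanishes at $p$.

Put $x=x_3$, $U=x^2$, $x_4=1$, $x_i^2=1-2a_iU$ for $i=1,2$, and $y_j^2=1-2b_jV$, with $b_3=-b_4=\frac12$. All square roots are taken equal to $1$ at $p$. The numbers $0,a_1,a_2$ are distinct, and so are the $b_j$. With $q=b_i+b_j$ and $w=(b_i-b_j)^2$ we have
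\[
y_iy_j=1-qV-\tfrac w2\bigl(V^2+qV^3+(q^2+\tfrac w4)V^4\bigr)+\cdots .
\]
Set $r_1=b_1+\frac12$, $r_2=b_2-\frac12$ and
\[
d=r_1-r_2,\quad s=r_1+r_2,\quad e=\frac{a_1}{r_1}-\frac{a_2}{r_2},\quad c=\frac{a_1}{r_1}+\frac{a_2}{r_2},\quad a=a_1-a_2 .
\]
Then $2a=es+cd\ne0$ and $d\neq1$.

Write $F=F^++xF^-$, with $F^\pm$ series in $U,V$. Since $F$ has multiplicity $3$, the series $F^-$ is a multiple of
\begin{align*}
\Psi^-&=\tfrac2{r_2}(x_2y_2y_4-y_3y_4)-\tfrac2{r_1}(x_1y_1y_3-y_3y_4)\\
&=(d-4)V^2+2eU+s(d-2)V^3-2aUV+\cdots .
\end{align*}
Modulo the span of $1,U,V,UV$, the series $F^+$ is a multiple of $2m_4/r_2^2-2m_2/r_1^2$, that is, of
\[
\Psi^+=(d-2)V^3+s(\tfrac54d-2)V^4-aUV^2+ecU^2+\cdots .
\]

\case{1) The direction is $V=0$.}
The term $xUV$ has weight $5$, so $F^-=0$. The term $U^2$ has weight $4$, so $ec=0$. Conversely, these conditions and the right choice of $F_*$ give order $6$. The two possibilities $a_1/r_1=\pm a_2/r_2$ give families $\II_b^\pm$, with parameters $b_1,b_2$.

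\case{2) The direction is $x=0$.}
This half-fibre lies in $B$, and $F_3$ is a multiple of $x^3$. Hence $F^+=0$. The terms $V^2$ and $V^3$ of $\Psi^-$ must vanish, so $d=4$ and $s=0$. We get the family $\II_c$, with parameter $a_1/a_2$:
\[
b_1=-b_2=\tfrac32,\qquad F=x_3(x_1y_1y_3+x_2y_2y_4-2x_4y_3y_4).
\]

The only non-trivial relabeling that fixes $x_3$ is $\theta_1$, and it preserves each of these three families. So the choice of $\Delta$ gives no further families.

\case{3) Any other direction.}
We rescale $x$ and $F$ so that $F_3=(V-x)^3$. Then $d-4=6e$, and $e(3e+1)\neq0$. At $V=1$, the quartic $2e(3e+1)F_4$ equals
\[
\tfrac12es(15e+6)-2s(3e+1)^2x-eax^2+2a(3e+1)x^3+e^2cx^4 .
\]
It must have a double root at $x=1$. Substituting $a=es/2+(3e+2)c$, we get
\[
(2e+1)^2(2c-s)=0,\qquad(2e+1)\bigl((26e+12)c-(5e+2)s\bigr)=0 .
\]
Since $2e+1=(d-1)/3\ne0$, we find $s=c=0$. Then $a=0$, a contradiction.

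\subsection{\bf The case where no coordinate vanishes at $p$}\label{generic}
We write $x_i^2=1+a_iU$ and $y_j^2=1+b_jV$, with all coordinates equal to $1$ at $p$, and with $a_3=b_3=1$, $a_4=b_4=-1$. The $a_i$ are distinct, and so are the $b_j$. For $i=1,2$ put $a_i=s_i+t_i$ and $b_i=s_i-t_i$. The relabelings $\theta_1$ and $\theta_2$ send $(s_1,t_1,s_2,t_2)$ to $(t_2,s_2,t_1,s_1)$ and $(s_1,-t_1,s_2,-t_2)$.

Put $(X_0,X_1,X_2)=(x_1y_1,x_3y_3,x_4y_4)$ and $(Y_0,Y_1,Y_2)=(x_2y_2,x_3y_4,x_4y_3)$. These six sections embed a neighbourhood of $p$ in $\PP^5$, and $F$ is a quadratic form in the $X_i$ plus a quadratic form in the $Y_i$. We use the coordinates
\begin{align*}
z&=\tfrac12(X_1+X_2),&\xi&=\tfrac12(X_1-X_2),&l&=X_0-z-s_1\xi,\\
z'&=\tfrac12(Y_1+Y_2),&\eta&=\tfrac12(Y_1-Y_2),&m&=Y_0-z'-t_2\eta .
\end{align*}
At $p$ we have $z=z'=1$, and the other four coordinates vanish. Near $p$ the surface is the smooth complete intersection
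\begin{equation}\label{net}
\begin{aligned}
z^2-z'^2&=\xi^2-\eta^2,\\
2zl+2s_1\xi l+l^2&=2t_1z'\eta-t_1^2\xi^2+(1+t_1^2-s_1^2)\eta^2,\\
2z'm+2t_2\eta m+m^2&=2s_2z\xi-s_2^2\eta^2+(1+s_2^2-t_2^2)\xi^2 .
\end{aligned}
\end{equation}
Since $B$ is singular at $p$, we can subtract a combination of these quadrics from $F$ to get a quadric singular at $p$. So $F$ is a quadratic form in $\xi,l$ plus a quadratic form in $m,\eta$.

\case{1) The case $t_1s_2=0$.}
After relabeling, $t_1=0$. Put $c=1-s_1^2\neq0$. In the local coordinates $\xi,\eta$ we have $l=c\eta^2/2+\cdots$. If $s_2=0$ as well, then $F_3$ is a combination of $\xi\eta^2$ and $\xi^2\eta$, which is impossible.

So $s_2\ne0$, and $F=q_1(\xi^2-m^2/s_2^2)+2q_0\xi l+q_2l^2$. Its cubic part is
\[
F_3=\xi\bigl(q_1((t_2\xi+s_2\eta)^2-\xi^2)/s_2+q_0c\eta^2\bigr).
\]
This is a non-zero cube exactly when $q_1\neq0$, $t_2=0$ and $q_0=-q_1s_2/c$. The coefficient of $\eta^4$ vanishes exactly when $q_2=q_1s_2^2/c^2$. Hence
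\[
t_1=t_2=0,\qquad F=(\xi-s_2l/c)^2-(m/s_2)^2 .
\]
This function is even in $\eta$, so the rest of \eqref{33} holds. These solutions are preserved by $\theta_2$. They give one family $\II_d$, with parameters $s_1,s_2$.

\medskip

From now on $t_1s_2\ne0$. Put $\bX=(\xi,l/t_1)$ and $\bY=(m/s_2,\eta)$. The last two equations of \eqref{net} take the form
\begin{equation}\label{vector}
z\bX-z'\bY=P(\bX)-P'(\bY)
\end{equation}
with quadratic maps $P,P'\colon\mathbb{C}^2\to\mathbb{C}^2$. Let $x,y$ be the coordinates on $\mathbb{C}^2$, and put $\Box=\partial_x^2-\partial_y^2$. The components of $P^\pm=P\pm P'$ are
\begin{equation}\label{P}
\begin{aligned}
P^-_x&=\frac{(t_2x+s_2y)^2-x^2}{2s_2},&\qquad P^-_y&=\frac{y^2-(t_1x+s_1y)^2}{2t_1},\\
P^+_x&=-P^-_x+(\Box P^-_x)x^2,&P^+_y&=P^-_y+(\Box P^-_y)y^2 .
\end{aligned}
\end{equation}
Both components of $P^-$ have discriminant $1$. Also $P^-_x(1,\pm1)\ne0$, since $a_2,b_2\neq\pm1$. We use the same letter for a quadratic map and its symmetric bilinear map.

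Normalize $z+z'=2$, and write $\bX=w+e$, $\bY=w-e$. Then $w=(x,y)$ is a system of local coordinates. Solving \eqref{net} gives $e=e_2+e_3+e_4+\cdots$, where
\begin{equation}\label{e}
\begin{gathered}
2e_2=P^-(w),\qquad 2e_3=2P^+(w,e_2)-\tfrac12(x^2-y^2)w,\\
2e_4=2P^+(w,e_3)+P^-(e_2)-(w\cdot e_2)w .
\end{gathered}
\end{equation}
The dot is the standard scalar product. Since $F_2=0$, there is a quadratic form $q$ with
\[
F=q(\bX)-q(\bY)=4q(w,e).
\]
Let the vector $w_0=(\alpha_0,\beta_0)$ span the direction $Z=0$.

\begin{lemma}
We have $P^-(w_0)\neq0$ and $q(w_0)\ne0$.
\end{lemma}

\begin{proof}
Suppose $P^-(w_0)=0$. Then $\alpha_0^2\ne\beta_0^2$, so $F_4(w_0)=0$ gives $q(w_0)=0$. Write $P^-=(\beta_0x-\alpha_0y)A$ with $A$ linear. The discriminants show that $Aw_0=(\pm1,\pm1)$, which is not proportional to $w_0$. The form $q(w,Aw)$ is a multiple of $Z^2$, so $q(w_0,Aw_0)=0$. Hence $w_0$ lies in the kernel of $q$, and $q$ is a multiple of $Z^2$. But then $Z(Aw)$ is a multiple of $Z$, so $Z(Aw_0)=0$, a contradiction.

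Now suppose $q(w_0)=0$, so that $Z$ divides $q$. Whether or not $q$ is a square, \eqref{33} gives $Z(e_2(w_0))=Z(e_3(w_0))=0$. By the first part and \eqref{e}, both $P^-(w_0)$ and $P^+(w_0)$ are multiples of $w_0$. So the quadric obtained by applying $Z$ to \eqref{vector} contains the $3$-space $Z(\bX)=Z(\bY)=0$. This $3$-space therefore meets the surface in a curve through $p$, on which $F$ vanishes.

Thus $B$ has a component $C$ through $p$ that lies in both divisors $Z(\bX)=0$ and $Z(\bY)=0$. These divisors have class $A_1+A_2$. They are distinct, because their equations have different characters under $G$. As $C$ is Cartier, Theorem \ref{MP} gives $C\sim A_1$ or $C\sim A_2$. So $C$ is a half-fibre, and a coordinate vanishes at $p$. This is a contradiction.
\end{proof}

The form $q$ is non-degenerate, since otherwise its linear factor would divide $F_3$. So we may write $w=Tw_0+Zw_1$, with $w_1=(\alpha_1,\beta_1)$, in such a way that $q$ is proportional to $T^2-Z^2$. After rescaling $w_0$ and $w_1$ by a common factor, the condition on $F_3$ says that
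\begin{equation}\label{Pminus}
P^-(w)=(T+MZ)(Zw_0+Tw_1)+\kappa Z^2w_1,\qquad\kappa\ne0 .
\end{equation}
Let $\phi_0T^2+2\phi_1TZ+\phi_2Z^2$ be the $w_0$-component of $P^+$, and let $2\psi$ be the coefficient of $TZ$ in its $w_1$-component. By \eqref{e}, the condition $Z^2\mid F_4$ is
\begin{equation}\label{c4}
2\phi_1=\alpha_0^2-\beta_0^2,\qquad M\phi_1+\phi_0+\phi_2-\psi=\alpha_0\alpha_1-\beta_0\beta_1 .
\end{equation}
When it holds we have $2e_3(w_0)=\psi w_1$, and the condition $Z\mid F_5$ is
\begin{equation}\label{c5}
4\phi_1\psi+M=2(\alpha_0\alpha_1+\beta_0\beta_1).
\end{equation}
We put $\Pi_\zeta=(T+MZ)(T+\zeta Z)+\kappa Z^2$. Its discriminant is $(\zeta-M)^2-4\kappa$.

\case{2) The case $\alpha_1\beta_1=0$.}
The relabeling $\theta_1$ exchanges $x$ and $y$, and $\theta_2$ changes the sign of $y$. So we may assume $\alpha_1=0$. Then $P^-_x=\alpha_0Z(T+MZ)$. Its discriminant gives $\beta_1^2=1$, and we may take $\beta_1=1$. Now $P^-_y=\Pi_{\beta_0}$, so $(\beta_0-M)^2-4\kappa=\alpha_0^2$.

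By \eqref{P} we have $\phi_1=-\frac12$, so $\alpha_0^2=\beta_0^2-1$ by \eqref{c4}. It follows that
\[
\Box P^-_y=-2+2\kappa/\alpha_0^2,\qquad \psi=M/2-\beta_0+2\kappa\beta_0/\alpha_0^2 .
\]
So \eqref{c5} is equivalent to $\beta_0=0$. Then $\phi_0=2M$ and $\phi_2=-M$, and the second equation of \eqref{c4} holds. With $\rho=\alpha_0M$, comparison with \eqref{P} gives
\begin{equation}\label{IIe}
(s_1,t_1,s_2,t_2)=(\rho,2,2\rho,1),\qquad q=x^2+y^2 .
\end{equation}
These solutions are preserved by $\theta_2(\theta_1\theta_2)^2$, which exchanges the choices of $\Delta$. They give one family $\II_e$.

\case{3) The case $\alpha_1\beta_1\neq0$.}
Write $x=\alpha_1(\mu T+Z)$ and $y=\beta_1(\mu'T+Z)$. Then $P^-_x=\alpha_1\Pi_\mu$ and $P^-_y=\beta_1\Pi_{\mu'}$. Put
\begin{gather*}
\delta=\mu-\mu'\ne0,\quad s=\mu+\mu',\quad r=\mu\mu',\quad k=4\kappa\ne0,\quad h=s-2M,\\
f=M^2-k-r,\quad\gamma=sf+rh,\quad J=\gamma+h,\quad\Omega=k+(s+M)J .
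\end{gather*}
The two discriminants give
\begin{equation}\label{disc}
\delta^2\beta_1^2=h\mu+f,\qquad\delta^2\alpha_1^2=h\mu'+f .
\end{equation}
Hence
\[
\delta(x^2-y^2)=\gamma T^2+2fTZ-hZ^2,\qquad \delta^2(\alpha_0\alpha_1+\beta_0\beta_1)=\gamma+rh .
\]
The number $n=\alpha_1^2\Box\Pi_\mu$ satisfies
\begin{equation}\label{n}
\delta(h\mu+f)\,n=2\bigl(h+(\mu+M)f-(\mu M+\kappa)\gamma\bigr),
\end{equation}
and $n'=\beta_1^2\Box\Pi_{\mu'}$ satisfies the same equation with $\mu'$ in place of $\mu$ and the same $\delta$. With $c_0=n-n'$ and $c_1=n\mu-n'\mu'$, formula \eqref{P} gives
\begin{align*}
\delta\phi_0&=sc_1-rc_0-2,&\delta\phi_1&=c_1-M-s/2,\\
\delta\phi_2&=c_0-sM-k/2,&\delta\psi&=r+sM/2-rc_0 .
\end{align*}
So \eqref{c4} is equivalent to $2c_1=\gamma+s+2M$ and $2c_0=4-\Omega$. We substitute $\delta n=c_1-\mu'c_0$ and $\delta n'=c_1-\mu c_0$ in \eqref{n}. Then \eqref{c4} and \eqref{c5} become
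\begin{gather}
(s+2M)J=f\Omega,\qquad(4-f)J=\gamma(\Omega+k),\label{A}\\
(\gamma+s)(sM-2r)-2\gamma+r\gamma\Omega=0 .\label{B}
\end{gather}

\begin{lemma}
The solutions are given by $s=0$, $M^2=-r-2-2/r$ and $k=-2(r+1)^3/r$.
\end{lemma}

\begin{proof}
If $J=0$, then $f=\gamma=h=0$ by \eqref{A}, although $x^2-y^2\ne0$. So we may put $\tau=\Omega/J$, $u=(\Omega+k)/J$ and $g=\tau\gamma$. By \eqref{A}, all our quantities become polynomials in $u,\tau,\gamma$:
\begin{gather*}
f=4-u\gamma,\quad s=u(g-2),\quad M=2\tau-u-s,\quad h=s-2M,\\
k=(u-\tau)(\gamma+h),\quad r=uH+g-4,\quad\text{where }H=u(g^2-5g+5)+\tau(4-g).
\end{gather*}
In particular $\delta^2=s^2-4r=(4-g)(uh+4)$, so $g\ne4$. Put
\[
E_1=sf+rh-\gamma,\qquad E_2=(r+1)\gamma+u\bigl(sM-2r-(s+M)\gamma\bigr).
\]
Then $E_1=0$, and in view of this \eqref{B} reads $(g-2)E_2=0$. Put
\[
j=(g-3)(u(g-1)-\tau)h,\qquad\Lambda=uj+u(3g^2-10g+4)-4\tau(g-3).
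\]
The following identities hold in $\ZZ[u,\tau,\gamma]$:
\[
(g-4)\Lambda=(g-3)E_1+E_2,\qquad u(g-4)k=(Hh+g-s\gamma)\Lambda-jE_1 .
\]
If $s\neq0$, then $u\neq0$ and $E_2=0$. The identities give $\Lambda=0$ and then $k=0$, a contradiction.

So $s=0$. Then $r=-\delta^2/4\neq0$, $\gamma=-2Mr$ and $J=-2M(r+1)\ne0$. Equation \eqref{B} gives $\Omega=2(r+1)/r$, and the first equation of \eqref{A} gives $f=-2M^2r$. Comparing $k=\Omega-MJ$ with $k=M^2-f-r$ gives the stated values. Conversely, these values satisfy \eqref{A} and \eqref{B}.
\end{proof}

Put $N=M\mu$ and $\nu=\mu^2-1\neq0$. Then $N^2=1+\nu^2$, and \eqref{disc} becomes
\[
2\mu^2\alpha_1^2=N(N+1),\qquad 2\mu^2\beta_1^2=N(N-1).
\]
So $\alpha_1/\beta_1=\pm(N+1)/\nu$. The normalization \eqref{Pminus} determines $w_1$, and determines $w_0$ up to sign, so it determines $N$ and $\nu$. Hence the sign $\pm$ depends only on the labeled triple. It is reversed by $\theta_2$.

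For the sign $+$ put $\rho=\alpha_1/\beta_1$. Then $\nu=2\rho/(\rho^2-1)$ and $N=(\rho^2+1)/(\rho^2-1)$. Comparing \eqref{Pminus} with \eqref{P}, we get
\begin{equation}\label{IIf}
\begin{gathered}
s_1=\varepsilon(\rho^5+\rho^4-2\rho^3+2\rho^2+\rho-1),\qquad t_1=2\varepsilon\rho^3,\\
t_2=\varepsilon(\rho^5+\rho^4-2\rho^3-2\rho^2-\rho+1),\qquad s_2=-2\varepsilon\rho^2,\\
\varepsilon^{-2}=(\rho^2+1)(\rho^2-1)^3(\rho^2+2\rho-1),\\
q=x^2+2(\rho^2+\rho-1)xy+\rho^2y^2 .
\end{gathered}
\end{equation}
This is an irreducible curve of solutions. It is preserved by $\theta_1\theta_2$, which acts by $\rho\mapsto-1/\rho$. So the relabelings that preserve it are exactly those that preserve $\Delta$. The two choices of $\Delta$ therefore give two families $\II_f^\pm$.

This completes the list. By construction, no triple lies in two families.

\section{Examples}

\begin{prop}
All sixteen families are non-empty.
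\end{prop}

\begin{proof}
Inoue surfaces have an involution with Enriques quotient \cite[Section 5]{LS} and depend on four moduli. So $\I_a$ is non-empty.

In the other solutions of type I, the $\xi_i$ have no common zero and the general $\Phi$ is reduced, so $B$ is reduced. Consider a root $v$ of $c$. The nodes over $v$ come from the base points of the pencil of conics $Q_\lambda|_{x_1=0}$. The line $F=x_1=0$ misses these points exactly when the binary quadratic form $\Phi(\lambda,v)/(\lambda-\lambda_1)$ has two distinct roots.

For the general member of $\I_b$, one root is $\infty$ and the other is finite. In case 3) of Section 4 we have
\[
\Phi=(a-v)z^3+(1+b+av)z^2-vz+1 .
\]
With $z_0=\lambda_1-v$, the condition is $\mathfrak d=(v-1/z_0)^2+4z_0(a-v)\ne0$. The following table gives one point on each curve of \eqref{three}. In it, $z_0$ is either root of the second factor of $h_{\lambda_1}$.

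\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
&$(t,\delta)$&$a\lambda+b$&$h_{\lambda_1}$&$\mathfrak d$\\
\hline
$\I_c^\pm$&$(1,-1)$&$5\lambda-13$&$(z^2+z+1)(z^2-3z+1)$&$24z_0-3$\\
$\I_d^\pm$&$(-3,1)$&$\lambda-5$&$(z^2+z-1)(z^2-z-1)$&$8z_0+9$\\
$\I_e^\pm$&$(-4,2)$&$(4\lambda-16)/3$&$(z^2-3)(z^2-\frac13)$&$(16z_0+20)/3$\\
\hline
\end{tabular}
\end{center}
\medskip

In each row the $\lambda_i$ are distinct, $h_{\lambda_1}$ has simple roots, and $\mathfrak d\ne0$.

We turn to type II. The general solution has $F_3\neq0$. This is visible from the formulas, except for $\II_a$. There, the vanishing of the coefficients of $V^2$ and $V^3$ would determine $(k_0:k_3:k_4)$ from the $b_j$ alone, and the equation involving the $a_i$ would fail for general $a_i$.

If $B$ misses the nodes, then it is reduced. Indeed, by Theorem \ref{MP} a non-reduced $B$ would be twice a curve or a sum of two fibres, one from each fibration. Neither has a $[3,3]$-point. So it remains to find in each family an $F$ that does not vanish at the nodes.

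For $\II_a$ and $\II_b^\pm$, the coefficients of $F$ are rational functions of the parameters. At a node $x_i=y_i=0$, the $y_j^2$ are proportional to $b_i-b_j$. The simple zeros of these differences show that $1$ and the non-zero terms $k_jm_j$ are linearly independent over the field of parameters. At each node there is at least one such term, so $F\neq0$.

For $\II_c$, at $x_1=y_1=0$ we have $F=x_3y_4(x_2y_2-2y_3)$ and $x_2^2=1-a_2/a_1$. This is non-zero for general $a_2/a_1$. The other nodes are symmetric.

For $\II_d$ take $(s_1,s_2)=(0,2)$. Then
\[
16F=4(3X_1+X_2-4X_0)^2-(2Y_0-Y_1-Y_2)^2 .
\]
At the nodes, the squares of the $X_i$ and $Y_i$ are $(0,1,1;4,-1,-1)$ or $(4,1,9;0,3,3)$, and $X_1X_2=Y_1Y_2$. No choice of signs gives $F=0$.

For $\II_e$ take $\rho=2$. Then $(k_0:\dots:k_4)=(-3:-6:2:1:0)$. At the first four nodes, $m_0^2=-15$ and $m_3^2=9$. At the other four, $(m_0^2,m_1^2,m_2^2)=(192,24,72)$. The value of $F_*$ is rational, so the value of $F$ is irrational.

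For $\II_f^\pm$ take $\rho=2$, and put $\varrho=\sqrt{945}$. Then $(a_1,a_2)=(57,15)/\varrho$, $(b_1,b_2)=(25,-31)/\varrho$, and
\[
(k_0:\dots:k_4)=(60:-45-\varrho:-45+\varrho:45+3\varrho:45-3\varrho).
\]
At a node $x_i=y_i=0$ we normalize $x_j^2=\varrho(a_i-a_j)$ and $y_j^2=\varrho(b_i-b_j)$. Then $m_0^2$ is a negative rational number. The squares of the other two non-zero $m_j$ are conjugate elements of $\mathbb{Q}(\varrho)$ of negative norm, and the product of these two $m_j$ is a rational multiple of $m_0$. So $1$ and these three monomials form a basis of a biquadratic extension of $\mathbb{Q}(\varrho)$. Hence $F\ne0$.
\end{proof}

\begin{prop}\label{aut}
The automorphism groups are as in the table of the Introduction. The surfaces of $\I_a$ are Inoue surfaces, and those of $\II_a$ are Chen's surfaces.
\end{prop}

\begin{proof}
The triples of $\I_a$, $\I_b$, $\II_a$, $\II_b^\pm$ are invariant under changing the sign of $x_1$, $y_4$, $x_1$, $x_3$ respectively. The fixed curve $C\subset\Sigma'$ of this involution is $x_1y_1=0$, $y_4=0$, $x_1y_1=0$, $x_3=0$ respectively. So $BC=12,4,8,4$. The curve $C$ has no component in $B$, so the two lifts to $S$ are involutions.

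Moreover, $C$ is smooth at $p$ and transversal to the direction. So its strict preimage in $S$ has canonical degree $BC-1$, while the curve over $p$ has canonical degree $1$. The fixed curves of the two lifts therefore have total degree $BC-1$ or $BC$. The fixed curve of $\sigma$ has degree $5$. By Theorem \ref{Chen}, the degrees are $(7,5,5)$, $(5,3,1)$, $(5,5,3)$, $(5,3,1)$ respectively.

For $\I_c^\pm,\I_d^\pm,\I_e^\pm$, an automorphism of the triple fixes $\lambda$ and $v$, so it changes the signs of some of $x_1,\dots,x_4,y_1,y_2$. It multiplies the four non-zero terms $\xi_ix_i$ by the same factor, so it lies in $G$.

For $\II_c$, no non-trivial relabeling preserves both $x_3$ and $\Delta$. So the only non-trivial automorphism of the triple is $x_3\mapsto-x_3$. It fixes a component of $B$ pointwise and changes the sign of $F$. Its lifts therefore have order $4$.

In \S\ref{generic}, an automorphism of the triple is a relabeling that preserves $\Delta$, so it is a power of $\theta_1\theta_2$. If there were a non-trivial one, then $(\theta_1\theta_2)^2$ would be an automorphism. It changes the signs of $a_1$ and $a_2$, and this contradicts $a_1\ne a_2$.
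\end{proof}

\section{Connected components of the moduli space}

\begin{lemma}\label{closed}
In a family of triples over a disc, all members belong to the same one of the sixteen families.
\end{lemma}

\begin{proof}
The curves $B_0$ form a smooth family. So the type, the number of components of $B$, and the number of components of the preimage $\hat B\subset D_1\times D_2$ of $B$ are constant. This settles $\I_a$ and $\II_c$.

For $\I_b$, all the planes $F=0$ are tangent to the smooth quadric $Q_\infty$. Its two rulings split $\hat B$. In case 3) of Section 4, the pencil $h_\lambda$ has no fixed root, so the cubic $\Phi$ is irreducible over $\mathbb{C}(v)$. It stays irreducible over the extension $\mathbb{C}(D_2)$ of degree $4$. If $\hat B$ were reducible, it would thus have a unique component of degree $1$ over $D_2$. That component would be $G$-invariant, and its image $C\subset B$ would satisfy $2A_2C=1$, which is impossible. So $\I_b$ is separated from the six families of case 3). These are separated from each other by the continuous invariants $(t,\delta)$ and $\omega q_3(1)/q_4(1)$.

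The family $\II_a$ is closed, since it is defined by $x_1x_2y_1y_2(p)=0$. If the surface of a triple is one of Chen's surfaces, then by Proposition \ref{deform} the triple is a limit of triples that depend on three moduli and are not Inoue surfaces. So it lies in $\II_a$. Theorem \ref{Chen} and Proposition \ref{aut} now settle $\II_a$.

It is enough to show that each remaining family is closed. For $\II_b^\pm$ this is clear, as $p$ lies on a half-fibre and the sign is continuous. Consider a limit of triples from one of $\II_d,\II_e,\II_f^\pm$. It is not in $\II_a$, so the parameters $a_i,b_j$ of \S\ref{generic} have finite limits. If no coordinate vanishes at the limit of $p$, the formulas of \S\ref{generic} pass to the limit, and the limit lies in the same family.

Otherwise $p$ tends to a point on exactly one half-fibre. Then in the limit $a_1=a_2=\pm1$ and the $b_j$ are distinct, or the same holds with $a$ and $b$ exchanged. This is impossible for $\II_d$, where $a_i=b_i$. It is impossible in \eqref{IIe}, where $a_1=a_2$ forces $a_1=3$ and $b_1=b_2$ forces $b_1=-3$. In \eqref{IIf} we have
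\[
a_1-a_2=2\varepsilon(\rho+1)(\rho^2+2\rho-1),\qquad b_1-b_2=2\varepsilon\rho^2(\rho-1)(\rho^2+2\rho-1).
\]
The parameters diverge at the poles of $\varepsilon$, so only $\rho\to0$ and $\rho\to\infty$ remain. There all the $a_i$ and $b_j$ tend to $\pm1$, which is again impossible.
\end{proof}

\begin{proof}[Proof of the Theorem]
Sections 3--6 give everything except the statement on the moduli space. By Proposition \ref{deform}, Lemma \ref{closed} and simultaneous resolution, each family fills a connected component of the moduli space.

Suppose that two families give the same component. Then its surfaces have two distinct involutions whose fixed curves have canonical degree $5$. By Theorem \ref{Chen}, these involutions commute, and the component has dimension $4$ or $3$. But there is only one family of each of these dimensions.
\end{proof}

\end{document}
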